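\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Level sets of generic continuous functions]{Thick points and level sets of generic continuous functions on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact metric space of positive topological dimension and let $\dim_{tH}K$ be its topological Hausdorff dimension. Balka, Buczolich and Elekes proved that for the generic $f\in C(K)$ the Hausdorff dimension of the level sets attains a maximum, equal to $\dim_{tH}K-1$. They also proved that if $K$ is weakly self-similar then the maximum is attained at every $y\in \inter f(K)$.

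We give a short common proof of these theorems, starting from the definition of $\dim_{tH}$. Both lower estimates come from one explicit perturbation of $f$. Apart from compactness, the only tools are the theorems of Baire and Tietze.

The argument also determines the spaces on which the generic level set of the generic function has maximal dimension.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the two dimensions that occur in the statements. A non-empty metric space $X$ has \emph{topological dimension zero}, $\dim_t X=0$, if it has a basis of sets with empty boundary. Otherwise $\dim_t X>0$. The following notion comes from \cite{BBE}. Here $\dim_H$ is the Hausdorff dimension, with $\dim_H\emptyset=-1$.

\begin{definition}
The \emph{topological Hausdorff dimension} $\dim_{tH}X\in[0,\infty]$ of a non-empty metric space $X$ is the infimum of those $d$ for which $X$ has a basis whose members $V$ all satisfy $\dim_H\partial V\le d-1$.
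\end{definition}

Let $K$ be a non-empty compact metric space, and let $C(K)$ be the Banach space of continuous functions $K\to\mathbb{R}$. The word `generic' refers to Baire category. Balka, Buczolich and Elekes showed in \cite{BBE} that if $\dim_tK>0$ then
\begin{equation}\label{e:sup}
\sup_{y\in\mathbb{R}}\dim_H f^{-1}(y)=\dim_{tH}K-1\quad\text{for the generic } f\in C(K).
\end{equation}
In \cite{BBE2} they sharpened this in two ways, see Theorems 4.1 and 3.6 there.

\begin{theorem}[Balka, Buczolich, Elekes]\label{t:max}
If $\dim_tK>0$ then the generic $f\in C(K)$ satisfies
$$\max_{y\in\mathbb{R}}\dim_H f^{-1}(y)=\dim_{tH}K-1.$$
\end{theorem}

The space $K$ is called \emph{weakly self-similar} if each of its balls contains a bi-Lipschitz copy of $K$. The next result extends a theorem of Kirchheim \cite{BK} on $[0,1]^d$.

\begin{theorem}[Balka, Buczolich, Elekes]\label{t:wss}
If $K$ is weakly self-similar then the generic $f\in C(K)$ satisfies
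$$\dim_H f^{-1}(y)=\dim_{tH}K-1\quad\text{for all } y\in\inter f(K).$$
\end{theorem}

The purpose of this paper is to give a simple, self-contained proof of these two theorems. As in \cite{BBE2}, let $\supp K$ be the set of points $x\in K$ such that every closed ball centered at $x$ has the same topological Hausdorff dimension as $K$. We call $K$ \emph{homogeneous} if $\supp K=K$. We prove the following.

\begin{theorem}\label{t:main}
Let $\dim_tK>0$. Then $\supp K\neq\emptyset$. If $x_0\in\supp K$ is fixed, then for the generic $f\in C(K)$
\begin{enumerate}[(i)]
\item $\dim_H f^{-1}(y)\le\dim_{tH}K-1$ for all $y\in\mathbb{R}$,
\item equality holds for all $y\in\inter f(\supp K)$,
\item equality holds for $y=f(x_0)$.
\end{enumerate}
\end{theorem}

The proofs in \cite{BBE2} take the level set theorem of \cite{BBE} as their input and transfer it between function spaces. They use the Borel measurability of the dimension of sections, the Baire property of co-analytic sets, the Kuratowski--Ulam Theorem, the countable stability of $\dim_{tH}$, and a lemma on the images of connected components. Balka \cite{B1} extended these methods to maps into $\mathbb{R}^n$. In \cite{B2} he treated topological and packing dimensions as well, and characterized the spaces that satisfy the conclusion of Theorem \ref{t:wss}. That paper is the closest later work. It is more general than ours and draws on the classical theorems of dimension theory.

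We need none of these tools, and \eqref{e:sup} is obtained along the way. The definition of $\dim_{tH}$ supplies points all of whose small neighborhoods have a large boundary. If a function is below $y$ on one small sphere around such a point and above $y$ on another, then its level set at $y$ contains one of these boundaries. This condition is open, and it can be arranged at finitely many points at once by adding a sine wave to the function. So we can work with open sets of functions throughout, and no measurability question arises.

Several ingredients have earlier sources. The link between level sets and boundaries of neighborhoods underlies \cite{BBE}, and is a relative of the classical notion of stable value \cite[Chapter VI]{HW}. Using the level through a fixed point of $\supp K$, and modifying a function in finitely many small balls, are ideas of \cite{BBE2}. Our upper estimate is a finite version of the argument that a generic function is injective off a set of small dimension, see \cite[Main Theorem (i)]{B2}. Discarding the boundaries of countably many open sets is a standard device, familiar from Fort's theorem \cite{Fo}.

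\bigskip

In Section 2 we describe $\supp K$ and prove two approximation lemmas, the first of which gives Theorem \ref{t:main} (i).

\bigskip

In Section 3 we deduce part (ii) and Theorem \ref{t:wss}. In Section 4 we deduce part (iii) and Theorem \ref{t:max}.

\bigskip

Section 5 is a supplement. There we recover the characterization of homogeneous spaces in \cite[Theorem 3.3]{BBE2}, which needs an exception when $\dim_{tH}K=1$. The results of \cite{BBE2} on graphs and its construction of a special attractor are separate matters and are not treated here.

\section{Preliminaries}

\subsection{Notation and definitions}

The metric of $K$ is $\rho$, and $C(K)$ carries the supremum norm. In both spaces $B(x,r)$ is the closed ball and $U(x,r)$ is the open ball. We write $\cl A$, $\inter A$ and $\partial A$ for closure, interior and boundary. A property holds for the \emph{generic} element of a complete metric space if it holds on a countable intersection of dense open sets.

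For $s>0$ the Hausdorff content of a set $A$ is
$$\mathcal{H}^s_\infty(A)=\inf\Big\{\sum_{i}(\diam A_i)^s: A\subseteq\bigcup_{i=1}^\infty A_i\Big\},$$
and $\dim_HA=\inf\{s>0:\mathcal{H}^s_\infty(A)=0\}$ if $A\ne\emptyset$, see \cite{Ma}.

Throughout the paper
$$D=\dim_{tH}K-1.$$
If $D<0$ then $K$ has a basis of sets with empty boundary. Hence $\dim_tK>0$ implies $D\in[0,\infty]$.

If $L\subseteq K$ and $V\subseteq K$ is open, then the boundary of $V\cap L$ relative to $L$ satisfies
\begin{equation}\label{e:trace}
\partial_L(V\cap L)\subseteq\partial V.
\end{equation}
In particular $\dim_{tH}$ is monotone.

\subsection{Thick points}

\begin{definition}
Let $s\in\mathbb{R}$. A point $x\in K$ is \emph{$s$-thick} if there is an $r>0$ such that $\dim_H\partial V>s$ for every open set $V$ with $x\in V\subseteq U(x,r)$. The set of $s$-thick points is denoted by $T_s$.
\end{definition}

\begin{lemma}\label{l:supp}
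We have $\supp K=\bigcap_{s<D}\cl T_s\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $s<D$, and let $L\subseteq K$ be non-empty and disjoint from $T_s$. Every point of $L$ has arbitrarily small open neighborhoods $V$ in $K$ with $\dim_H\partial V\le s$, so \eqref{e:trace} gives $\dim_{tH}L\le s+1<\dim_{tH}K$. Therefore $T_s$ meets $K$, and it meets every ball centered in $\supp K$. Thus $\supp K\subseteq\cl T_s$. The sets $\cl T_s$, $s<D$, are non-empty, compact and nested, so their intersection is non-empty.

Let $x$ lie in this intersection, and let $r>0$ and $s<D$. Pick $z\in T_s\cap U(x,r)$. Every basis of $B(x,r)$ has arbitrarily small members $V$ with $z\in V\subseteq U(x,r)$. Such a $V$ is open in $K$ and has the same boundary in $B(x,r)$ as in $K$. If it is small enough then $\dim_H\partial V>s$. Hence $\dim_{tH}B(x,r)\geq s+1$ for all $s<D$, and $x\in\supp K$ by monotonicity.
\end{proof}

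\subsection{Approximation lemmas}

The first lemma is the upper estimate. Only the case $L=K$ is used before Section 5.

\begin{lemma}\label{l:upper}
Let $L\subseteq K$ be non-empty and compact. Then the generic $f\in C(K)$ satisfies
$$\dim_H\big(f^{-1}(y)\cap L\big)\le\max\{0,\dim_{tH}L-1\}\quad\text{for all } y\in\mathbb{R}.$$
\end{lemma}

\begin{proof}
We may assume $\dim_{tH}L<\infty$. Fix rational numbers $s>\max\{0,\dim_{tH}L-1\}$ and $\eta>0$. It suffices to show that the set
$$\mathcal{A}=\big\{h\in C(K): \mathcal{H}^s_\infty\big(h^{-1}(y)\cap L\big)\le2\eta \text{ for all } y\in\mathbb{R}\big\}$$
has dense interior. Let $f\in C(K)$ and $\eps>0$.

Cover $L$ by non-empty relatively open sets $V_1,\dots,V_k\subseteq L$ such that
$$\dim_H\partial_LV_i<s,\qquad(\diam V_i)^s\le\eta,\qquad\diam f(V_i)<\eps.$$
The union of the boundaries $\partial_LV_i$ has zero content. Slightly enlarging the members of a cover, we can enclose it in a relatively open set $W\subseteq L$ with $\mathcal{H}^s_\infty(W)\le\eta$. The sets
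$$P_i=V_i\setminus(W\cup V_1\cup\dots\cup V_{i-1})$$
are disjoint and cover $L\setminus W$. They are compact, because $\partial_LV_i\subseteq W$.

Choose distinct numbers $c_i$ with $|c_i-f|\le\eps$ on $V_i$. By Tietze's Extension Theorem there is a $g\in B(f,\eps)$ that equals $c_i$ on $P_i$ for each $i$. If $h$ is close enough to $g$ then the sets $h(P_i)$ are pairwise disjoint. In that case each $h^{-1}(y)\cap L$ lies in $W\cup P_i$ for a single $i$, so $h\in\mathcal{A}$. Thus $g\in\inter\mathcal{A}$.
\end{proof}

As $\dim_tK>0$ implies $D\ge0$, the case $L=K$ is Theorem \ref{t:main} (i). All our lower estimates come from the second lemma.

\begin{lemma}\label{l:wave}
Let $s<D$, $x_0\in K$, $f\in C(K)$ and $\eps>0$. There is a $g\in B(f,4\eps)$ with $g(x_0)=f(x_0)$ such that
$$\dim_Hh^{-1}(y)>s\quad\text{whenever } h\in U(g,\eps) \text{ and } \dist\big(y,f(\supp K)\big)<\eps.$$
\end{lemma}

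\begin{proof}
By Lemma \ref{l:supp} the intervals $(f(x)-\eps,f(x)+\eps)$, $x\in T_s$, cover the compact set $f(\supp K)$. Choose a finite set $E\subseteq T_s$ whose intervals still cover it, and put $F=E\cup\{x_0\}$. Take $r>0$ so small that the points of $F$ are more than $6r$ apart, and for each $x\in E$
\begin{enumerate}[(a)]
\item $|f-f(x)|<\eps$ on $B(x,3r)$,
\item $\dim_H\partial V>s$ for every open set $V$ with $x\in V\subseteq U(x,3r)$.
\end{enumerate}
Define
$$g(z)=f(z)-4\eps\sin\left(\frac{\pi\dist(z,F)}{2r}\right).$$
Then $g\in B(f,4\eps)$ and $g(x_0)=f(x_0)$.

Let $h$ and $y$ be as in the statement, and pick $x\in E$ with $|y-f(x)|<2\eps$. For $z\in B(x,3r)$ we have $\dist(z,F)=\rho(x,z)$, so (a) gives
\begin{align}
h(z)&<f(z)-3\eps<f(x)-2\eps<y &&\text{if } \rho(x,z)=r,\label{e:in}\\
h(z)&>f(z)+3\eps>f(x)+2\eps>y &&\text{if } \rho(x,z)=3r.\label{e:out}
\end{align}
Consider the open set
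$$V=U(x,r)\cup\{z\in U(x,3r):h(z)<y\}.$$
By (b) it is enough to check that $\partial V\subseteq h^{-1}(y)$. Let $z\in\partial V$, so $z\notin V$. Since $B(x,r)\subseteq V$ by \eqref{e:in}, the point $z$ is a limit of points of $U(x,3r)$ at which $h<y$. Hence $h(z)\le y$, and then $z\in U(x,3r)$ by \eqref{e:out}. Now $z\notin V$ forces $h(z)=y$.
\end{proof}

\section{Level sets over interior points}

\begin{proof}[Proof of Theorem \ref{t:main} (ii)]
For a rational $s<D$ and a closed interval $J$ with rational endpoints let
$$\mathcal{G}_{s,J}=\inter\big\{h\in C(K):\dim_Hh^{-1}(y)>s\text{ for all } y\in J\big\}.$$
The boundary of an open set is closed and nowhere dense, so the generic $f$ belongs to none of the countably many sets $\partial\mathcal{G}_{s,J}$.

Take such an $f$ and let $y\in\inter f(\supp K)$. Choose $J$ with $y\in J\subseteq f(\supp K)$, and let $s<D$ be rational. By Lemma \ref{l:wave} the ball $B(f,4\eps)$ meets $\mathcal{G}_{s,J}$ for every $\eps>0$. Thus $f\in\cl\mathcal{G}_{s,J}$, and as $f\notin\partial\mathcal{G}_{s,J}$, we get $f\in\mathcal{G}_{s,J}$. Hence $\dim_Hf^{-1}(y)>s$ for all rational $s<D$. Part (i) gives the opposite inequality.
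\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wss}]
Bi-Lipschitz bijections preserve bases, boundaries and Hausdorff dimension, so they preserve $\dim_{tH}$. By monotonicity a weakly self-similar space is therefore homogeneous. If $\dim_tK>0$ then Theorem \ref{t:main} (ii) applies with $\supp K=K$.

If $\dim_tK=0$ then $K$ splits into finitely many arbitrarily small clopen sets. So for each $q\in\mathbb{Q}$ the functions of finite range that omit $q$ are dense, and the open set $\{f:q\notin f(K)\}$ is dense. Hence $\inter f(K)=\emptyset$ for the generic $f$, and there is nothing to prove.
\end{proof}

\section{Level sets of maximal dimension}

\begin{proof}[Proof of Theorem \ref{t:main} (iii)]
For $s<D$ and $x_0\in\supp K$ let
$$\mathcal{F}_{s,x_0}=\big\{h\in C(K):\dim_Hh^{-1}(y)>s\text{ for all $y$ in a neighborhood of } h(x_0)\big\}.$$
Given $f\in C(K)$ and $\eps>0$, take $g\in B(f,4\eps)$ from Lemma \ref{l:wave}. If $h\in U(g,\eps)$ then $h(x_0)$ lies in the interval $(f(x_0)-\eps,f(x_0)+\eps)$, and $\dim_Hh^{-1}(y)>s$ for every $y$ in this interval. Thus $U(g,\eps)\subseteq\mathcal{F}_{s,x_0}$, which shows that
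\begin{equation}\label{e:dense}
\mathcal{F}_{s,x_0}\text{ has dense interior in } C(K).
\end{equation}
The generic $f$ therefore lies in $\mathcal{F}_{s,x_0}$ for all rational $s<D$, so $\dim_Hf^{-1}(f(x_0))\ge D$. Part (i) gives equality.
\end{proof}

Since $\supp K\ne\emptyset$ by Lemma \ref{l:supp}, the proof of Theorem \ref{t:main} is complete. Parts (i) and (iii) together give Theorem \ref{t:max}.

\section{Generic level sets and homogeneity}

The upper estimate also tells us where the level sets of maximal dimension can occur.

\begin{lemma}\label{l:off}
If $D>0$ then the generic $f\in C(K)$ satisfies $\dim_Hf^{-1}(y)<D$ for all $y\notin f(\supp K)$.
\end{lemma}

\begin{proof}
By separability, $K\setminus\supp K$ is covered by the interiors of countably many closed balls $L_j$ with $\dim_{tH}L_j<\dim_{tH}K$. Lemma \ref{l:upper} shows that for the generic $f$ we have $\dim_H(f^{-1}(y)\cap L_j)<D$ for all $j$ and $y$. If $y\notin f(\supp K)$ then finitely many of the $L_j$ cover the compact set $f^{-1}(y)$, and the claim follows.
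\end{proof}

In particular, if $D>0$ and $\supp K$ is a single point, then the generic function has exactly one level set of dimension $D$. This is the situation in the example of \cite[Theorem 4.5]{BBE2}.

\begin{theorem}\label{t:char}
If $\dim_tK>0$ then the following are equivalent.
\begin{enumerate}[(i)]
\item The generic $f\in C(K)$ satisfies $\dim_Hf^{-1}(y)=D$ for the generic $y\in f(K)$.
\item $K$ is homogeneous or $\dim_{tH}K=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$: If $D=0$ then by Theorem \ref{t:main} (i) all non-empty level sets of the generic function have dimension $0$. Suppose that $K$ is homogeneous, and let $Q\subseteq K$ be countable and dense. By \eqref{e:dense} the generic $f$ lies in $\mathcal{F}_{s,x}$ for all $x\in Q$ and all rational $s<D$. As $f(Q)$ is dense in $f(K)$, for each such $s$ the inequality $\dim_Hf^{-1}(y)>s$ holds on a dense open subset of $f(K)$. We intersect these sets and apply Theorem \ref{t:main} (i).

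$(i)\Rightarrow(ii)$: Suppose that $D>0$ and $x\in K\setminus\supp K$. The set $\supp K$ is compact by Lemma \ref{l:supp}. So the functions with $f(x)\notin f(\supp K)$ form an open set, which is non-empty since it contains $\dist(\cdot,\supp K)$. For the generic $f$ in this set, Lemma \ref{l:off} gives $\dim_Hf^{-1}(y)<D$ on the non-empty relatively open subset $f(K)\setminus f(\supp K)$ of $f(K)$. By Baire's Category Theorem (i) fails.
\end{proof}

\begin{remark}
The alternative $\dim_{tH}K=1$ is missing from \cite[Theorem 3.3]{BBE2}, and it cannot be omitted. The space $K=[0,1]\cup\{2\}$ has $\dim_{tH}K=1$ and so satisfies (i), but $\supp K=[0,1]\neq K$. The corresponding characterizations in \cite{B2} do assume $D>0$.
\end{remark}

\end{document}
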